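\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\PLCP}{PLCP}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cnt}{count}
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\CPC}{\textsc{CPC}}
\newcommand{\Ctx}{\mathcal{C}_T}
\newcommand{\eu}{\mathrm{e}}

\title{Contextual Pattern Counting in Optimal Time or Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

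\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ over $\sigma$ letters. A \emph{Contextual Pattern Counting} (\CPC) query gives a pattern $P$ of length $m$ and two integers $l,r\ge0$. It asks for the number of distinct pairs $(L,R)$ with $|L|=l$ and $|R|=r$ such that $LPR$ is a substring of $T$. Li, Gibney, Thankachan, Pissis, and Loukides answer such queries in $\Oh(m+(\log n/\log\log n)^3)$ time using $\Oh(n\log^3n/(\log\log n)^2)$ words.

We improve both bounds and determine the query complexity of the problem. Our first index takes $\Oh(n\log^2n/\log\log n)$ words and has query time
\[
\Oh\big(m+\min\{m\log\sigma,\log n\}/\log\log n\big),
\]
which is $\Oh(m)$ for alphabets of polylogarithmic size. We prove that this time is optimal among deterministic $\Ot(n)$-space indexes, for every $m<n$ and $\sigma\ge3$. Our second index takes the optimal $\Oh(n\log\sigma)$ \emph{bits} and has query time $\Oh(m)+\Ot(1)$. Finally, we prove that the two optima cannot be combined: with $\Oh(n\log\sigma)$ bits, $\Omega(\log n)$ time is necessary even for patterns of length $\Oh(\log n/\log\log n)$. Both lower bounds are unconditional.
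\end{abstract}

\section{Introduction}\label{sec:intro}

In a repetitive text, thousands of occurrences of a pattern may be copies of a single passage. Navarro~\cite{Nav20} therefore proposed to distinguish occurrences by what surrounds them. For a \emph{text} $T$, a \emph{pattern} $P$, and integers $l,r\ge0$, let
\[
\Ctx(P,l,r)=\{(L,R): |L|=l,\ |R|=r,\ LPR\text{ is a substring of }T\}.
\]
We study the following problem, posed by Li et al.~\cite{LGT25}.

\begin{problem}[Contextual Pattern Counting (\CPC)]
Build an index for a text $T$ of length $n$ that returns $|\Ctx(P,l,r)|$ when given a pattern $P$ of length $m\ge1$ and integers $l,r\ge0$.
\end{problem}

\begin{example}\label{ex:intro}
The pattern $\mathtt{b}$ occurs three times in $T=\mathtt{abcabdabc\$}$. The answer to the query $(\mathtt{b},1,1)$ is $2$, since $\Ctx(\mathtt{b},1,1)=\{(\mathtt{a},\mathtt{c}),(\mathtt{a},\mathtt{d})\}$.
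\end{example}

\subparagraph{Motivation.} Li et al.\ describe applications to flanking sequences in DNA, word senses in documents, and anomalies in logs. In all of them the answers are large, so listing the pairs is too slow. Their main theorem~\cite[Theorem~3]{LGT25} gives an $\Ot(n)$-space index whose query time does not depend on the answer; see Table~\ref{tab:results}. To our knowledge, it has not been improved. Ordinary occurrences, by contrast, can be counted in $\Oh(m)$ time using $\Oh(n\log\sigma)$ bits~\cite{BN14}. We ask how close \CPC{} can come to these bounds.

\subparagraph{Challenges.} The lengths $l$ and $r$ are part of the query, so the answers cannot simply be stored in the suffix tree. Whether two occurrences count as one depends on both lengths at once. The index of~\cite{LGT25} handles this by range counting on $\Oh(n\log n)$ points in five dimensions, reduced to four. To reach the optimal time, we must get down to essentially two dimensions, and to less than that for short patterns over small alphabets. To reach the optimal space, we must spend less than one bit per point.

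\begin{table}[t]
\centering\small
\caption{Bounds for \CPC. The space of~\cite{LGT25} and of Theorem~\ref{thm:time} is in words.}\label{tab:results}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & {\bf Space} & {\bf Query time}\\\hline\hline
\cite{LGT25} & $\Oh(n\log^3n/(\log\log n)^2)$ & $\Oh(m+(\log n/\log\log n)^3)$\\\hline
Theorem~\ref{thm:time} & $\Oh(n\log^2n/\log\log n)$ & $\Oh(m+\min\{m\log\sigma,\log n\}/\log\log n)$\\\hline
Theorem~\ref{thm:space} & $\Oh(n\log\sigma)$ bits & $\Oh(m)+\Ot(1)$\\\hline\hline
Theorem~\ref{thm:lb} & $\Ot(n)$ & $\Omega(m+\min\{m\log\sigma,\log n\}/\log\log n)$\\\hline
Theorem~\ref{thm:lbcompact} & $\Oh(n\log\sigma)$ bits & $\Omega(\log n)$, with $m=\Oh(\log n/\log\log n)$\\\hline
\end{tabular}
\end{table}

\subparagraph{Contributions and Paper Organization.} Both of our indexes rest on an identity that writes the \emph{set} of substrings of $T$ as a signed sum of the \emph{multisets} of substrings of some fragments of $T$. See Section~\ref{sec:rows}. Our results are as follows.

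{\bf 1.} We give an index of $\Oh(n\log^2n/\log\log n)$ words with query time $\Oh(m+\min\{m\log\sigma,\log n\}/\log\log n)$. It is smaller and faster than the index of~\cite{LGT25}. For DNA, and for any alphabet of polylogarithmic size, the time is $\Oh(m)$. See Section~\ref{sec:time}.

{\bf 2.} We give an index of $\Oh(n\log\sigma)$ bits, hence $\Oh(n)$ words, with query time $\Oh(m)+\Ot(1)$. The polylogarithmic term is large, so this result is of theoretical interest. See Section~\ref{sec:space}.

{\bf 3.} We prove that the query time of the first index is optimal in $\Ot(n)$ space. We also prove that no index of $\Oh(n\log\sigma)$ bits attains this time for all alphabets. See Section~\ref{sec:lower}.

Section~\ref{sec:prel} collects the tools we use. Section~\ref{sec:related} discusses earlier work and the origin of our techniques, and Section~\ref{sec:conclusion} states what remains open.

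\section{Preliminaries}\label{sec:prel}

\subparagraph{Strings and Model.} The text $T[1\dd n]$ is over $[0,\sigma)$, where $3\le\sigma\le n$. Its last letter $\$$ is the smallest and appears nowhere else. We write $\occ_W(X)$ for the number of occurrences of $X$ in $W$. We work in the word RAM with $w=\Theta(\log n)$ bits per word, and a pattern is given as an array of $m$ letters. Logarithms are binary, $\Ot$ hides factors polylogarithmic in $n$, and $n$ is assumed to be sufficiently large.

\subparagraph{Suffix Trees and Suffix Arrays.} We denote the suffix tree, the suffix array, and the inverse suffix array of $T$ by $\ST(T)$, $\SA$, and $\ISA$. The \emph{locus} of a substring $P$ is the highest node of $\ST(T)$ whose string starts with $P$. The leaves below a node form an interval of $\SA$, called the \emph{suffix range} of the node and of every pattern with that locus. With deterministic dictionaries at the nodes~\cite{HMP01}, the tree takes $\Oh(n)$ words, is built in $\Ot(n)$ time, and finds the locus of $P$ in $\Oh(m)$ time.

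\subparagraph{The Permuted LCP Array.} Let $\PLCP[j]$ be the length of the longest common prefix of $T[j\dd n]$ and the suffix preceding it in lexicographic order, with $\PLCP[n]=0$. Call $j$ a \emph{break} if $j=1$ or $\PLCP[j]\neq\PLCP[j-1]-1$. If the two suffixes defining $\PLCP[j]$ are preceded by the same letter, then $j$ is not a break. The values at breaks are thus among the so-called irreducible LCP values, and the bound of K\"arkk\"ainen, Manzini, and Puglisi applies.

\begin{lemma}[\cite{KMP09}]\label{lem:irr}
The sum of $\PLCP[j]$ over all breaks $j$ is $\Oh(n\log n)$.
\end{lemma}

We also use the following standard compressed structures.

\begin{lemma}[\cite{BN14,Sad07}]\label{lem:csa}
In $\Ot(n)$ expected time, one can build a structure of $\Oh(n\log\sigma)$ bits that returns the suffix range of a pattern in $\Oh(m)$ time, any $\ISA[j]$ in $\Oh(\log n)$ time, and any $\PLCP[j]$ in $\Oh(1)$ time.
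\end{lemma}

\subparagraph{Orthogonal Range Counting.} The next lemma is a version of the structure of J\'aJ\'a et al.~\cite{JMS04}, laid out as a wavelet matrix~\cite{CNO15}. We include a proof because we need its dependence on the size of the coordinates. Fix a power of two $\beta=\Theta(\log^{1/8}n)$.

\begin{lemma}\label{lem:seq}
Let $n\le N\le n^{\Oh(1)}$ and $1\le d,d'=\Oh(\log n)$. A sequence of at most $N$ pairs from $[0,\beta^d)\times[0,\beta^{d'})$ can be stored in $\Oh(dd'N\log\log n)$ bits so that the following takes $\Oh(dd')$ time: given an interval of positions and a rectangle, count the pairs at these positions that lie in the rectangle. The construction takes $\Ot(N)$ time.
\end{lemma}

\begin{proof}
First let $d=d'=1$. Cut the sequence into blocks of $\lfloor\log n/(8\log\beta)\rfloor$ pairs, and group every $\lceil\log^2n\rceil$ blocks into a superblock. For each of the $\Oh(\beta^2)$ rectangles $[0,y)\times[0,z)$, store its count before each superblock. Also store, in $\Oh(\log\log n)$ bits, its count from the start of the superblock to each block. A table of $o(n)$ bits handles prefixes of blocks. This takes $\Oh(N\log\log n)$ bits and gives constant query time.

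In general, after adding a leading zero digit, inclusion--exclusion reduces a query to rectangles $[0,y)\times[0,z)$ whose bounds have $d$ and $d'$ digits in base $\beta$. Number the digits from the most significant one, and let $S_{0,0}$ be the input. Obtain $S_{i+1,0}$ from $S_{i,0}$ by stably sorting on digit $i+1$ of the first coordinate. Obtain $S_{i,j+1}$ from $S_{i,j}$ by stably sorting on digit $j+1$ of the second coordinate. For $i<d$ and $j<d'$, store digits $i+1$ and $j+1$ of the pairs of $S_{i,j}$ in the one-digit structure.

Consider the pairs of the query interval that agree with $y$ on $i$ digits and with $z$ on $j$ digits. They form an interval of $S_{i,j}$. Indeed, a stable sort maps the elements of an interval that have a given digit to an interval, whose ends follow from $\Oh(1)$ one-digit queries. In each of these $dd'$ intervals, count the pairs whose next two digits are both smaller than the corresponding digits of $y$ and $z$. Every required pair is counted exactly once.
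\end{proof}

\section{Reduction to Signed Substrings}\label{sec:rows}

\subparagraph{High-Level Idea.} To count a string once, we count all its occurrences and subtract those that the $\PLCP$ array shows to be repetitions. Between two consecutive breaks, the subtracted terms telescope.

\subparagraph{Construction.} Let $j_1<\dots<j_q$ be the breaks, let $j_{q+1}=n+1$, and put $e_i=j_i+\PLCP[j_i]$. We define a collection of signed fragments of $T$, called \emph{rows}. The text $T$ is a positive row. Each $i\in[1,q]$ contributes the negative row $T[j_i\dd e_i-1]$ and the positive row $T[j_{i+1}\dd e_i-1]$. Empty rows are discarded. By Lemma~\ref{lem:irr}, the total length $N$ of the rows satisfies $n\le N=\Oh(n\log n)$.

\begin{lemma}\label{lem:identity}
For every nonempty string $X$, the sum $\sum_W\sgn(W)\occ_W(X)$ over all rows $W$ is $1$ if $X$ occurs in $T$, and $0$ otherwise.
\end{lemma}

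\begin{proof}
If $X$ does not occur in $T$, it occurs in no row. Otherwise, the suffixes starting with $X$ are consecutive in $\SA$, and exactly the first of them has a $\PLCP$ value below $|X|$. So $\occ_T(X)-1$ occurrences $j$ of $X$ satisfy $\PLCP[j]\ge|X|$. For $j\in[j_i,j_{i+1})$ we have $j+\PLCP[j]=e_i$, so this condition says that the occurrence ends before position $e_i$. The number of such occurrences starting in $[j_i,j_{i+1})$ is
\[
\occ_{T[j_i\dd e_i-1]}(X)-\occ_{T[j_{i+1}\dd e_i-1]}(X).
\]
Summing over $i$ proves the claim.
\end{proof}

Position $p$ of a row $W$ is called a \emph{point}. It has the sign of $W$, \emph{left length} $p-1$, and \emph{right length} $|W|-p+1$. Its \emph{rank} is the $\ISA$ value of the corresponding position of $T$.

\begin{lemma}\label{lem:points}
$|\Ctx(P,l,r)|$ is the sum of the signs of the points that have rank in the suffix range of $P$, left length at least $l$, and right length at least $m+r$.
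\end{lemma}

\begin{proof}
Sum Lemma~\ref{lem:identity} over all strings $X=LPR$ with $|L|=l$ and $|R|=r$. The occurrences of these strings in a row correspond one-to-one to the stated points of that row.
\end{proof}

\begin{example}[cont'd from Example~\ref{ex:intro}]
Here $\PLCP=[3,2,1,2,1,0,0,0,0,0]$, and the rows are $+T$, $-\mathtt{abc}$, and $-\mathtt{ab}$. For the query $(\mathtt{b},1,1)$ they contribute $3$, $-1$, and $0$.
\end{example}

\subparagraph{The Ends of the Text.} The index of~\cite{LGT25} also counts contexts that are cut short by an end of $T$, as if $T$ were padded. Each occurrence of $P$ that is too close to an end then adds one new context. To obtain this variant, replace the contribution of the row $T$ by $\occ_T(P)$, which is the size of the suffix range. Both indexes below allow this change. Our lower bounds use no such contexts, so all results hold under either convention.

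\section{Indexes for the \CPC{} Problem}

\subsection{The Time-Optimal Index}\label{sec:time}

\subparagraph{High-Level Idea.} A long pattern pays for a three-dimensional counting query. For short patterns, we divide the nodes of $\ST(T)$ into groups of polylogarithmic size, within which the rank dimension has only $\Oh(1)$ digits. Moreover, there are only about $Q=\sigma^m$ patterns of length at most $m$. We can thus afford to tabulate their answers at every $Q$th row, which leaves only $\log Q$ bits in the row dimension.

\subparagraph{Separating the Two Sides.} We treat each sign separately. Let $W_1,W_2,\dots$ be the rows of one sign in order of non-increasing length. A table of $\Oh(n)$ words gives the number $k$ of rows of length at least $l+m+r$. Only these rows contribute in Lemma~\ref{lem:points}. No point in them has both left length below $l$ and right length below $m+r$, since these two lengths add up to the length of the row.

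We build the structure below twice. The \emph{column} of a point is its left length plus one in the first copy, and its right length in the second. Either way, $W_i$ has one point in each column of $[1,|W_i|]$. For a node $u$, let $F(u,k,x)$ be the number of points in $W_1,\dots,W_k$ with column at most $x$ and rank in the suffix range of $u$. If $u$ is the locus of $P$ and $k\ge1$, then the number of points of this sign in Lemma~\ref{lem:points} is
\begin{equation}\label{eq:sides}
F_1(u,k,\infty)-F_1(u,k,l)-F_2(u,k,m+r-1),
\end{equation}
where the subscript names the copy. It thus suffices to evaluate $F(u,k,x)$ for $x\in[0,|W_k|]\cup\{\infty\}$.

For a non-root node $u$, let $\len(u)$ be one plus the string depth of its parent. Every pattern with locus $u$ has $m\ge\len(u)$. We call $u$ \emph{shallow} if $\len(u)\le\log^2n$, and \emph{deep} otherwise.

\subparagraph{Construction for Deep Nodes.} Sort the points by column, and record where each column ends. Store the pairs (row number, rank) in this order using Lemma~\ref{lem:seq}, with $d,d'=\Oh(\log n/\log\log n)$. This takes $\Oh(N\log^2n/\log\log n)$ bits and evaluates $F$, for any node, in $\Oh(\log^2n)$ time. For a deep locus, that is $\Oh(m)$.

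\subparagraph{Construction for Shallow Nodes.} The \emph{scales} are the numbers $2^{2^i}$, from the first that is at least $\log n$ to the first that is at least $N$. The scale of a shallow node $u$ is the smallest scale $Q\ge\min\{\sigma^{\len(u)},N\}$. Hence, for every pattern with locus $u$,
\begin{equation}\label{eq:scale}
\log Q=\Oh(\log\log n+\min\{m\log\sigma,\log n\}).
\end{equation}
At most $2Q$ nodes have scale $Q$. If $Q\ge N$, this holds because $\ST(T)$ has fewer than $2n$ nodes. If $Q<N$, such a node $u$ is determined by the first $\len(u)\le\log_\sigma Q$ letters of its string, and there are at most $2Q$ strings that short.

The \emph{class} of a node with $\ell$ leaves below it is $\lfloor\log_\beta\ell\rfloor$. There are $\Oh(\log n/\log\log n)$ classes. Fix a scale $Q$ and a class $c$, and let $V$ be the set of shallow nodes that have both. A \emph{head} is a node of $V$ with no proper ancestor in $V$. The heads have disjoint suffix ranges, and we number them from $0$.

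The subtree of a head contains at most $\beta\log^2n$ nodes of $V$. To see this, consider those that have no proper descendant in $V$. They have disjoint sets of at least $\beta^c$ leaves each, while the head has fewer than $\beta^{c+1}$ leaves. So there are fewer than $\beta$ of them. Each has at most $\log^2n$ shallow ancestors, itself included, because $\len$ increases along a path.

The endpoints of the suffix ranges of these nodes cut the range of the head into at most $2\beta\log^2n$ \emph{pieces}, which we number from left to right. Each shallow node stores its scale, class, head, and interval of pieces.

For each scale $Q$, cut the list of rows into \emph{slabs} of $Q$ consecutive rows. The \emph{width} $\omega_s$ of slab $s$ is the length of its first row. Every row of slab $s-1$ has length at least $\omega_s$, so
\begin{equation}\label{eq:width}
\textstyle\sum_{s\ge2}\omega_s\le N/Q.
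\end{equation}
Order the points by slab, and by column within a slab. We store three items.
\begin{enumerate}
\item For every slab $s$ and $x\in[0,\omega_s]$, the position in this order at which the first $x$ columns of the slab end. This takes $\Oh(N)$ words.
\item For every node $u$ of scale $Q$, slab $s\ge2$, and $x\in[0,\omega_s]\cup\{\infty\}$, the value $F(u,(s-1)Q,x)$. By~\eqref{eq:width}, this takes $\Oh(Q\cdot N/Q)=\Oh(N)$ words.
\item For every class $c$, a sequence with one pair per point, in the above order. Suppose the point lies in row $i\in[0,Q)$ of its slab, and its rank lies in piece $z$ of head $h$. Then its pair is $(hQ+i,z)$. A point under no head gets the pair $(2Q^2,0)$. We use Lemma~\ref{lem:seq} with $d=\Oh(\log Q/\log\log n)$ and $d'=\Oh(1)$, which takes $\Oh(N\log Q)$ bits per class.
\end{enumerate}

\subparagraph{Querying.} Find the locus $u$ of $P$, and return $0$ if there is none. For each sign we evaluate~\eqref{eq:sides}, and we return the positive count minus the negative count. Deep nodes were handled above, so let $u$ be shallow, with scale $Q$, class $c$, and head $h$. Suppose that $W_k$ is row $i$ of slab $s$.

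The slabs before $s$ contribute to $F(u,k,x)$ the value in item~2, or $0$ if $s=1$. Item~1 gives the interval occupied by the first $\min\{x,\omega_s\}$ columns of slab $s$. In this interval of the sequence for class $c$, we count the pairs with first coordinate in $[hQ,hQ+i]$ and second coordinate among the pieces of $u$. This count is the contribution of slab $s$.

\begin{theorem}[Time-Optimal \CPC{} Index]\label{thm:time}
Every text of length $n$ over $\sigma$ letters has an index of $\Oh(n\log^2n/\log\log n)$ words that answers a \CPC{} query in
\[
\Oh\left(m+\frac{\min\{m\log\sigma,\log n\}}{\log\log n}\right)
\]
time. It can be built deterministically in $\Ot(n)$ time and space.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:points} and~\eqref{eq:sides}. A query takes $\Oh(m)$ time for a deep locus and $\Oh(m+\log Q/\log\log n)$ time for a shallow one, so~\eqref{eq:scale} gives the time bound.

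Items 1 and 2 take $\Oh(N\log\log n)$ words over all scales. The values $\log Q$ form a geometric sequence with sum $\Oh(\log n)$. So item~3 takes $\Oh(N\log^2n/\log\log n)$ bits over all scales and classes, as does the structure for deep nodes. Since $N=\Oh(n\log n)$, the space bound follows.

Each entry of item~2 is computed by one query to the structure for deep nodes. Everything else needs polylogarithmically many sorts and scans of the points and nodes.
\end{proof}

\subsection{The Space-Optimal Index}\label{sec:space}

\subparagraph{High-Level Idea.} Any point can be recomputed from the compressed structures of Lemma~\ref{lem:csa}, so we do not store the points. We keep only a sparse sample of the prefix sums of a range tree. The few points between a sample and the query boundary are recovered by inverting the function that maps a point to its sample. This use of function inversion follows Aronov et al.~\cite{ACDI23}. We need it with polylogarithmic parameters, and give a direct analysis based on rainbow tables~\cite{Hel80,Oec03}.

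\begin{lemma}\label{lem:invert}
Let $p$ be a prime, let $s,t\ge1$ with $8st\le p$, and let $f:\mathbb{Z}_p\to\mathbb{Z}_p$ take no value more than $s$ times. There is a structure of $\Oh((p/t+st)\log p)$ words that lists $f^{-1}(v)$, possibly with repetitions, using $\Oh(st^2\log p)$ evaluations of $f$ and other operations. It is built with an expected $p\cdot(st\log p)^{\Oh(1)}$ evaluations and operations.
\end{lemma}

\begin{proof}
Let $R=\lfloor p/(4st)\rfloor$ and $\mu=Rt/p$, so that $1/(8s)\le\mu\le1/(4s)$. A \emph{table} uses independent, uniformly random affine maps $h_1,\dots,h_t$ of $\mathbb{Z}_p$. Each of them sends any two distinct inputs to a uniformly random pair. Chain $i\in[0,R)$ is defined by
\[
v_0=i,\qquad x_k=h_k(v_{k-1}),\qquad v_k=f(x_k)\qquad(1\le k\le t).
\]
A chain is \emph{clean} if no other chain has the same $v_t$. The table stores the maps and a dictionary from $v_t$ to $i$ for the clean chains. It \emph{covers} the elements $x_k$ of these chains.

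Given $v$, we try every $k\in[1,t]$. We set $v_k=v$, compute $v_t$, and look it up. If a chain is found, we recompute its $x_k$ and report it if $f(x_k)=v$. This finds all covered preimages of $v$ in $\Oh(t^2)$ steps.

Fix $x$. Let $A_{i,k}$ be the event that $x_k=x$ in chain $i$; its probability is $1/p$. Fix also $i'\ne i$ and $k'$. The probability that $A_{i,k}$ holds and chains $i,i'$ first share their $v$-value at step $k'$ is at most $s/p^2$. For $k'\ne k$, this follows by exposing the maps in order. For $k'=k$, it follows from the pairwise independence of $h_k$.

Hence the event $B_{i,k}$ that $A_{i,k}$ holds and chain $i$ is clean has probability at least $(1-\mu s)/p\ge3/(4p)$. Two different events $B_{i,k}$ and $B_{i',k'}$ are disjoint if $k=k'$, and otherwise have joint probability at most $1/p^2$. By Bonferroni's inequality, $x$ is covered with probability at least $3\mu/4-\mu^2/2\ge1/(16s)$.

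Thus $\lceil32s\ln p\rceil$ independent tables cover all of $\mathbb{Z}_p$ with probability at least $1-1/p$. We check this, and start again on failure. Each table takes $\Oh(R+t)$ words.
\end{proof}

\subparagraph{Construction.} We store the structure of Lemma~\ref{lem:csa} and a bit vector with rank and select support that marks the breaks. Number the points row by row, starting with $T$ and continuing in the order of the breaks. For every $\lceil\log n\rceil$th text position, store the number of points that come from earlier breaks. This takes $\Oh(n)$ bits. Given the number of a point, a binary search and a scan of $\Oh(\log n)$ positions find its row and offset. Its sign, lengths, and rank are thus available in $\Oh(\log n)$ time. Add dummy points with sign and coordinates $0$, so that the number of points is a prime $p\le2N$.

Let $s=\lceil\log^4n\rceil$ and $t=\lceil\log^5n\rceil$. For each pair $i,j\in[0,\lceil\log n\rceil]$, give every point the key
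\[
\big(\lfloor\text{rank}/2^i\rfloor,\ \lfloor\text{left length}/2^j\rfloor,\ \text{right length},\ \text{number}\big).
\]
Sort the keys lexicographically and cut them into buckets of $s$ keys. For each bucket, store its first key and the sum of the signs in all earlier buckets. Let $f_{i,j}$ map the number of a point to the index of its bucket. It can be evaluated in $\Oh(\log n)$ time by computing the key and doing a binary search. Store the structure of Lemma~\ref{lem:invert} for $f_{i,j}$.

\subparagraph{Querying.} Split the suffix range of $P$ and the interval $[l,n]$ into $\Oh(\log n)$ dyadic intervals each. For one pair of dyadic intervals, of sizes $2^i$ and $2^j$, the points required by Lemma~\ref{lem:points} form an interval of the key order for $(i,j)$. So we need two sums of the signs of all points below a given key. For each sum, we locate the bucket of that key and read the stored value. We then list the points of the bucket by inverting $f_{i,j}$, remove repetitions, and add the signs of the points with smaller keys.

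\begin{theorem}[Space-Optimal \CPC{} Index]\label{thm:space}
Every text of length $n$ over $\sigma$ letters has an index of $\Oh(n\log\sigma)$ bits that answers a \CPC{} query in $\Oh(m+\log^{18}n)$ worst-case time. It can be built in $\Ot(n)$ expected time and space.
\end{theorem}

\begin{proof}
Each of the $\Oh(\log^2n)$ pairs $(i,j)$ uses $\Oh(p/s+(p/t+st)\log p)=\Oh(p/\log^4n)$ words. The total is $\Oh(p/\log n)=\Oh(n)$ bits. A query performs $\Oh(\log^2n)$ inversions, each in $\Oh(st^2\log^2n)=\Oh(\log^{16}n)$ time. The construction bound follows from Lemmas~\ref{lem:csa} and~\ref{lem:invert}.
\end{proof}

The queries $(P,0,0)$ determine $T$, so $\Omega(n\log\sigma)$ bits are necessary in the worst case. We have not tried to reduce the exponent $18$.

\section{Lower Bounds for the \CPC{} Problem}\label{sec:lower}

We use the cell-probe model. An index is an array of $w$-bit cells, the query algorithm is deterministic, and we count the cells it reads.

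\subsection{Encoding a Labeled Grid}

A \emph{labeled grid} assigns a label from $\Gamma^h$ to every \emph{location} of $[0,U)^2$, where $U,|\Gamma|\ge2$. Let $\pi$ be a nonempty string over $\Gamma$ of length at most $h$, and let $x,y\in[0,U]$. We write $\cnt(\pi,x,y)$ for the number of locations $(x',y')$ with $x'\ge x$ and $y'\ge y$ whose label starts with $\pi$.

\begin{lemma}\label{lem:embed}
A labeled grid can be encoded as a text over $2|\Gamma|+3$ letters, of length $\Oh(U^2(h+\log_{|\Gamma|}U))$ or any larger prescribed length. For each $(\pi,x,y)$ there is a \CPC{} query, independent of the labels and with pattern length $|\pi|$, whose answer is $2\cnt(\pi,0,0)-\cnt(\pi,x,y)$.
\end{lemma}

\begin{proof}
The alphabet consists of $\Gamma$, a primed copy of $\Gamma$, and $\mathtt{A},\mathtt{B},\$$. Give each location its own \emph{tag} in $\Gamma^\tau$, where $\tau=\lceil2\log_{|\Gamma|}U\rceil$, and put $s=\tau+h$.

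For $i\in[0,2U-2]$, the string $Y_i$ has $i+1$ slots of length $s$. The slot with $x'$ slots before it and $y'$ slots after it holds the tag of $(x',y')$, followed by its label with the first letter primed. If $(x',y')$ is outside the grid, the slot holds unprimed letters. The text is the concatenation of the strings $\mathtt{A}Y_i\mathtt{A}\,\mathtt{B}Y_i\mathtt{B}$, padded on each side with at least $(U+1)s$ unprimed letters and terminated by $\$$.

Let $P$ be $\pi$ with its first letter primed, and let $l=xs+\tau$ and $r=ys+h-|\pi|$. Then $P$ occurs exactly twice for each location whose label starts with $\pi$, and nowhere else. Different locations give different contexts, because $L$ ends with the tag. The two occurrences for $(x',y')$ have the same context exactly when it stays inside $Y_{x'+y'}$, since otherwise one sees $\mathtt{A}$ where the other sees $\mathtt{B}$. It stays inside exactly when $x'\ge x$ and $y'\ge y$.
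\end{proof}

\subsection{Near-Linear Space}

\subparagraph{High-Level Idea.} P\u{a}tra\c{s}cu~\cite{Pat11} proved that dominance counting on $\nu$ points of $[0,\nu)^2$ needs $\Omega(\log\nu/\log\log\nu)$ probes, given $\nu\log^{\Oh(1)}\nu$ cells of $\Oh(\log\nu)$ bits. We reduce one such query to $\Oh(\log n/\log Q)$ queries on a grid with $Q$ labels.

\begin{theorem}\label{thm:lb}
Let $3\le\sigma\le n$ and $1\le m<n$. Every deterministic \CPC{} index of $\Ot(n)$ words needs $\Omega(m+\min\{m\log\sigma,\log n\}/\log\log n)$ worst-case time for patterns of length $m$.
\end{theorem}

\begin{proof}
For $T=\mathtt{a}^{n-1}\$$, the answer to $(\mathtt{a}^m,0,0)$ changes if any letter of the pattern is replaced by a third letter. So the whole pattern must be read. This proves the theorem if $\sigma<7$ or $m>\log n$. Otherwise, take
\[
|\Gamma|=\lfloor(\sigma-3)/2\rfloor,\qquad h=m,\qquad U=\lfloor\sqrt n/\log n\rfloor,\qquad Q=\min\{|\Gamma|^m-1,\lfloor n^{1/8}\rfloor\}.
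\]
If $Q<\log n$, the second term of the bound is $\Oh(1)$. So assume $Q\ge\log n$; then $\log Q=\Theta(\min\{m\log\sigma,\log n\})$. By Lemma~\ref{lem:embed}, the grid fits in a text of length $n$. If the index makes $t$ probes per query, it counts a given label in a given rectangle with $4t$ probes, since the terms $2\cnt(\pi,0,0)$ cancel.

Take a dominance counting instance with $\nu=\lfloor n/\log^5n\rfloor$ points. Sort the points by their first coordinate, and tabulate where each value of that coordinate ends. Write the second coordinates with $d=\Oh(\log n/\log Q)$ digits in base $Q$. Stable sorting as in Lemma~\ref{lem:seq} gives $d$ sequences over $[0,Q)$. A dominance query becomes $\Oh(d)$ queries of the form: how many entries in a prefix of one sequence are smaller than $\alpha$? Cut the sequences into \emph{chunks} of $Q$ entries, and store the answers for all $\alpha$ at the chunk boundaries, in $\Oh(d\nu)$ cells. It remains to answer such queries inside a chunk.

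Group the chunks into batches of $Q$, and let $\lambda=\lceil\log n\rceil$. Give each batch its own $Q\lambda\times Q$ block of the grid. We need $\Oh(n/(Q^2\log^4n))$ blocks, and $\Omega(n/(Q^2\log^3n))$ are available. Within a batch, each chunk gets its own label and a shift $\delta\in[0,Q)$. Its entry of value $\alpha$ at offset $o\in[0,Q)$ is sent to the pair $(o,(\alpha+\delta)\bmod Q)$.

With independent uniform shifts, a pair receives more than $\lambda$ entries with probability at most $1/\lambda!=n^{-\omega(1)}$. Fix shifts for which this never happens, and store them. The pair $(o,\alpha')$ owns the $\lambda$ locations $(o\lambda+i,\alpha')$ of the block, for $i\in[0,\lambda)$. For each entry sent to it, write the label of the entry's chunk in one of these locations. All unused locations get a spare label.

A query inside a chunk now counts one label in at most two rectangles. We have thus solved dominance counting with $\nu\log^{\Oh(1)}\nu$ cells and $\Oh(d(t+1))$ probes. By~\cite{Pat11}, $t+1=\Omega(\log Q/\log\log n)$.
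\end{proof}

\subsection{Optimal Space}

\subparagraph{High-Level Idea.} If queries are fast, a small constant fraction of the memory still answers a well-spread set of queries. We show that, for many positions in the labels, these answers reveal a constant fraction of the information at that position, given the earlier positions. Together they reveal more than the sampled memory can hold.

\begin{theorem}\label{thm:lbcompact}
For infinitely many $n$ there is an alphabet size $\sigma=\Theta(\log^{12}n)$ for which every deterministic \CPC{} index of $\Oh(n\log\sigma)$ bits makes $\Omega(\log n)$ probes on some query with $m=\Oh(\log n/\log\log n)$.
\end{theorem}

Theorem~\ref{thm:time} answers these queries in $\Oh(\log n/\log\log n)$ time.

\begin{proof}
Let $a$ be a large power of two, and set
\[
b=a^6,\quad g=|\Gamma|=b^2,\quad u=4\lfloor a/\log a\rfloor,\quad h=3u/4,\quad U=ab^u,\quad\nu=U^2.
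\]
A labeling of the grid has $H=\nu h\log g$ bits. Lemma~\ref{lem:embed} gives texts of a common length $n=\Oh(\nu h)$ over $\sigma=2g+3$ letters. We have $\log n=\Theta(a)$ and $n\log\sigma=\Oh(H)$. So we may assume that the index has $S$ cells with $H\le Sw\le CH$, for a constant $C\ge1$. Put $p=1/(2000C)$ and $\varepsilon=1/(2000\log(1/p))$. Suppose, for a contradiction, that every query with $m\le h$ makes at most $t\le\varepsilon a$ probes.

We consider only \emph{balanced} labelings, in which all $g^h$ labels are used equally often. This is the most likely of at most $(\nu+1)^{g^h}$ frequency vectors, so there are $2^{H-o(H)}$ balanced labelings. Let $X_\pi$ be the set of locations whose label starts with $\pi$. Its size is $M_\pi=\nu/g^{|\pi|}$. As this size is known, the index answers $\cnt(\pi,x,y)$ with $t$ probes.

Call $\pi$ \emph{useful} if $u/2<|\pi|\le h$, and let $\pi^-$ be $\pi$ without its last letter. For useful $\pi$, put
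\[
D=2(u-|\pi|)\in[u/2,u),\qquad k=b^D,\qquad M=M_\pi=a^2k.
\]
Note that $D\le a$, and that the sum of $M_\pi$ over all useful $\pi$ is $\nu h/3$.

\medskip\noindent\emph{Step 1: boxes and nets.} Fix a useful $\pi$. A \emph{box of type} $(i,j)$ is the set of locations $(x,y)$ with given first $i$ digits of $x/U$ and first $j$ digits of $y/U$, in base $b$. For $i\in[1,D]$, the \emph{nodes} of level $i$ are the $k$ boxes of type $(i,D-i)$. Each node splits into $b$ boxes of type $(i,D-i+1)$, called its \emph{tiles}. The \emph{queries for $\pi$} are the triples $(\pi,x,y)$ where $(x,y)$ is the lower left corner of a box of type $(D,D)$.

A \emph{net} is a set of $k$ queries for $\pi$, built as follows. Take one query for each possible $x$, and fix the digits of $y$ in rounds $i=D,\dots,1$. Before round $i$, every node of level $i$ holds exactly one query. Each of the $k/b$ boxes of type $(i-1,D-i)$ then holds $b$ queries. Give them distinct next digits of $y$, in any of the $b!$ ways; this maintains the invariant. There are $(b!)^{kD/b}\ge(b/\eu)^{kD}$ nets. Each net has one query in every node, and it is determined by the tile that it uses in every node.

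\medskip\noindent\emph{Step 2: every labeling has a good sample.} A \emph{sample} is a set of at most $3pS$ cells with their contents. It \emph{resolves} a query if the query probes only these cells. A sample determines which queries it resolves, and their answers. For a given sample, we use the following terms.
\begin{itemize}
\item $E_v$ is the set of tiles of node $v$ that contain a resolved query (for the prefix to which $v$ belongs).
\item A tile is \emph{marked} if its lower left diagonal neighbor at the same level contains such a query.
\item A node is \emph{rich} if it has at least $b/(2\sqrt a)$ marked tiles.
\item A useful $\pi$ is \emph{good} if at most $1/16$ of its nodes are not rich.
\item The sample is \emph{good} if the sum of $M_\pi$ over the good $\pi$ is at least $\nu h/6$.
\end{itemize}

Fix a labeling. A \emph{tuple} consists of one net for each useful $\pi$. It has $K=\nu h/(3a^2)$ queries, which probe at most $Kt\le pS$ cells, as $S=\Omega(\nu h\log a/a)$. Keep each cell independently with probability $p$. All cells of a given tuple are kept with probability at least $p^{Kt}$. Conditioned on this, at most $2pS$ other cells are kept with probability at least $1/2$. So some sample resolves at least a $p^{Kt}/2$ fraction of the tuples.

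Let $V\in[Ku/2,Ku]$ be the number of nodes over all useful $\pi$. By Step~1, there are at least $(b/\eu)^V$ tuples, and at most $\prod_v|E_v|$ of them are resolved. Using $u\ge2a/\log a$, we get
\[
\sum_v\log\frac b{|E_v|}\le1+Kt\log\frac1p+V\log\eu\le\frac{V\log a}{1000}.
\]
Hence at most $V/500$ nodes have $|E_v|<b/\sqrt a$. A node whose left neighbor $v$ has $|E_v|\ge b/\sqrt a$ has at least $|E_v|-1$ marked tiles, and so is rich. At most $V/b$ nodes have no left neighbor. So at most $V/400$ nodes are not rich. The useful prefixes that are not good therefore own at most $V/25\le Ku/25$ nodes. Since $D\ge u/2$, their values $k$ sum to at most $2K/25$. The sample is good.

\medskip\noindent\emph{Step 3: typical labelings.} Fix a useful $\pi$, a set $\mathcal V$ of its nodes, and a set $\mathcal F$ of its tiles. Let $B(\mathcal V)$ be the set of locations that lie in more than $D/2$ nodes of $\mathcal V$. Let $G(\mathcal V,\mathcal F)$ be the set of locations outside $B(\mathcal V)$ and outside all tiles of $\mathcal F$. Write $\rho(Y)=|Y|/\nu$. A balanced labeling is \emph{typical} if, for all such $\pi$, $\mathcal V$, and $\mathcal F$,
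\begin{align}
|X_\pi\cap B(\mathcal V)|&\le\big(\rho(B(\mathcal V))+\tfrac18\big)M,\label{eq:t1}\\
|X_{\pi^-}\cap G(\mathcal V,\mathcal F)|&\le\big(\rho(G(\mathcal V,\mathcal F))+\tfrac1{2a}\big)gM.\label{eq:t2}
\end{align}
In a random balanced labeling, $X_\pi$ and $X_{\pi^-}$ are each a uniformly random set, of size $M$ and $gM$ respectively. We apply Hoeffding's inequality for sampling without replacement~\cite{Hoe63} and a union bound over $\mathcal V$ and $\mathcal F$. The conditions fail for $\pi$ with probability at most
\[
2^{kD}\eu^{-a^2k/32}+2^{2kbD}\eu^{-b^2k/2}\le\eu^{-k}.
\]
There are at most $\nu$ useful prefixes, and $k\ge b^{u/2}$. So at least half of the balanced labelings are typical.

\medskip\noindent\emph{Step 4: a rank bound.} Fix a sample, a good $\pi$, and a set $X=X_{\pi^-}$ that satisfies~\eqref{eq:t2} for all $\mathcal V,\mathcal F$. Now let $\mathcal V$ be the set of nodes that are not rich, and let $B=B(\mathcal V)$. Markov's inequality gives $\rho(B)\le1/8$. For a location $z$, let $\chi(z)$ be the real $0/1$ vector that indicates which resolved queries for $\pi$ have $z$ in their quadrant. We claim:
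\begin{equation}\label{eq:rank}
\text{a subspace of dimension below $aM$ contains $\chi(z)$ for at most $|X|/a$ locations $z\in X\setminus B$.}
\end{equation}

Let $Y$ be the set of all locations whose vectors lie in the subspace. Suppose that $Y$ meets $4aM$ marked tiles of one level. Then $aM$ of these tiles agree in the parities of their column and row indices. For each of them, pick a location of $Y$ inside it and a resolved query in its lower left diagonal neighbor. By the parity condition, the query of tile $(i,j)$ covers the location of tile $(i',j')$ exactly when $i'\ge i$ and $j'\ge j$. In lexicographic order, this gives a triangular matrix with unit diagonal and rank $aM$, a contradiction.

So $Y$ meets fewer than $4aMD$ marked tiles. Their union has density at most $4aMD/(kb)\le4/a^2$. Let $\mathcal F$ consist of the other marked tiles, so that $Y\setminus B\subseteq G(\mathcal V,\mathcal F)$.

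Next, choose a random location by fixing $x$ and exposing the digits of $y$ one at a time. Just before digit $D-i+1$ is exposed, the node of level $i$ is known, and this digit selects a uniformly random tile of it. A location outside $B$ meets at least $D/2$ rich nodes. The probability of being outside $B$ and in no marked tile is thus at most $(1-1/(2\sqrt a))^{D/2}\le1/a^2$. Hence $\rho(G(\mathcal V,\mathcal F))\le5/a^2\le1/(2a)$, and~\eqref{eq:t2} proves~\eqref{eq:rank}.

\medskip\noindent\emph{Step 5: few choices for $X_\pi$.} In the setting of Step~4, the sample determines $\sum_{z\in X_\pi}\chi(z)$. In a typical labeling,~\eqref{eq:t1} gives $|X_\pi\cap B|\le M/4$. We bound the number of $M$-subsets of $X$ with these two properties.

Draw $M$ lists of $a$ \emph{candidates} each, one candidate after another, independently and uniformly from $X$. Then \emph{pick} one candidate from each list uniformly at random. The picks are $M$ independent uniform elements of $X$. Call a candidate \emph{dependent} if its vector lies in the span of the vectors of all earlier candidates. Consider the event that the picks have the required sum and at most $M/4$ of them lie in $B$. There are two cases.
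\begin{itemize}
\item At least $M/2$ picks are dependent. Then at least $M/4$ picks are dependent and outside $B$. By~\eqref{eq:rank}, each candidate has these two properties with probability at most $1/a$, given the earlier candidates. So this case has probability at most $2^Ma^{-M/4}$.
\item Fewer than $M/2$ picks are dependent. Fix all candidates. There are at most $2^Ma^{M/2}$ ways to choose the dependent picks. The sum determines the other picks, because the vectors of the candidates that are not dependent are linearly independent. So this case has probability at most $2^Ma^{-M/2}$.
\end{itemize}
Every subset with the two properties accounts for probability $M!/(gM)^M$. Their number is therefore at most $(\eu g)^M2^{M+1}a^{-M/4}\le(\eu g)^Ma^{-M/5}$.

\medskip\noindent\emph{Step 6: the contradiction.} Fix a good sample. Specify a typical labeling that agrees with it by choosing the sets $X_\pi$ in order of increasing $|\pi|$. Each set has at most $\binom{gM_\pi}{M_\pi}\le(\eu g)^{M_\pi}$ choices, and Step~5 saves a factor of $a^{M_\pi/5}$ for each good $\pi$. Since $H=12\nu h\log a$, the number of these labelings is at most
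\[
(\eu g)^{\nu h}a^{-\nu h/30}=2^{H-H/360+o(H)}.
\]
There are at most $2^{S+3pSw}\le2^{H/600}$ samples. By Steps 2 and 3, the good samples must account for $2^{H-o(H)}$ typical labelings. This is impossible, so some query makes more than $\varepsilon a=\Omega(\log n)$ probes.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Li et al.~\cite{LGT25}, whose index uses a heavy-path decomposition of $\ST(T)$ together with tries of reversed prefixes. They also give a practical variant for queries of bounded total length, which we do not consider.

Reporting the contexts was studied in~\cite{Nav20,ACGT23,NO26}; those query times grow with the output. The ZigZag Trie~\cite{LGT26} supports several other contextual queries. For example, it returns $\sum_{q\ge1}|\Ctx(P,q,q)|$ in $\Oh(m)$ time and $\Oh(n)$ space. The recent counting frameworks of Bals et al.~\cite{BCL26} and of Pissis and Thankachan~\cite{PT26} store answers that depend on $P$ alone, whereas a \CPC{} query has two further parameters.

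Our upper bounds draw on several known ideas. Lemma~\ref{lem:identity} is in the spirit of Cassaigne's signed formula for the number of distinct substrings~\cite{Cas97}, and its usefulness rests on the bound of~\cite{KMP09}. Letting long patterns pay for a slower geometric query is a standard device; see, e.g.,~\cite{BG14}. Function inversion goes back to Hellman~\cite{Hel80} and to Fiat and Naor~\cite{FN99}. It was applied to range counting on implicit point sets in~\cite{ACDI23,DGYZ26}.

Theorem~\ref{thm:lb} is a reduction from P\u{a}tra\c{s}cu's bound~\cite{Pat11}. The proof of Theorem~\ref{thm:lbcompact} uses cell sampling~\cite{PTW10,Lar12} on many simultaneous queries, as in~\cite{PT06,Pat11}. Its nets are the scrambled nets of Owen~\cite{Owe95}; Wei and Yi~\cite{WY18} counted such nets to prove space lower bounds. The triangular matrix in Step~4 follows Larsen~\cite{Lar12}.

\section{Conclusion}\label{sec:conclusion}

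For deterministic indexes of near-linear size, the query time of \CPC{} is $\Theta(m+\min\{m\log\sigma,\log n\}/\log\log n)$. The optimal space of $\Oh(n\log\sigma)$ bits is attainable with a polylogarithmic additive term in the query time, but in general not with the optimal time.

We did not determine the least space that allows the optimal time. In particular, it remains open whether $\Oh(n)$ words suffice. Theorem~\ref{thm:lbcompact} does not exclude this, since its alphabet is small and $n$ words are then far more than $n\log\sigma$ bits. It is also open how far the additive term in Theorem~\ref{thm:space} can be reduced. We have not implemented either index.

\end{document}
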